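\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Thermal Shortcuts to Equilibrium in Anharmonic Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an overdamped Brownian particle in a confining polynomial trap of any degree $p\ge4$ can be brought exactly to equilibrium, in an arbitrarily short time and from any initial distribution, without changing the shape of the trap. The trap strength is held at a positive constant, the intensity of an added white noise is modulated, and the trap is slightly displaced. Symmetric problems need no displacement. The result holds for all targets outside a discrete set, which is empty for pure powers and for convex quartic traps. Subquadratic traps admit no such shortcut.
\end{abstract}

\maketitle

The time that a small system needs to thermalize limits the rate at which it can serve as an engine, a sensor or a sampler. Engineered Swift Equilibration~\cite{ESE} and related methods~\cite{review} remove this limit by driving the system so that it is exactly at equilibrium at a prescribed time. A fast expansion then requires a transiently repulsive potential, which is hard to produce. Chupeau {\it et al.}~\cite{TESE} avoided it with their Thermally Engineered Swift Equilibration (TESE), in which a harmonic trap is kept stiff while an added noise sets a time-dependent effective temperature. Thermal protocols for harmonic traps have since been optimized for duration and for entropy production~\cite{Patron,Pires}.

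Much less is known for other traps. Exact shortcuts exist if the potential can be reshaped at every point and every instant~\cite{ESE,Li,Plata}. At fixed shape, a varying temperature does not preserve the Boltzmann form of the density in an anharmonic power-law trap~\cite{Fu}. One can suppress the slowest relaxation mode by suitable quenches~\cite{Gal,Pemartin}, or accelerate all modes by scaling force and noise together~\cite{Whitelam,Basak}, but equilibrium is then reached only asymptotically. The closest mathematical work is that of Alabau-Boussouira, Cannarsa and Urbani~\cite{ACU1,ACU2}, who obtained exact control of parabolic equations by a scalar signal, including a Fokker-Planck equation on a bounded interval with no background potential. Such results require a lower bound on the coupling of the control to every mode. For temperature control, these couplings cannot be chosen, since the trap dictates them.

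In this letter, we establish such a bound for polynomial traps, including asymmetric and multistable ones, and use it to construct exact TESE protocols. Whereas the harmonic protocol adjusts a single variance, ours cancels infinitely many relaxation modes in a finite time, with smooth and bounded signals. The work is theoretical.

The position $x$ of the particle obeys
\begin{equation}
\nu\dot x=-k(t)V'\big(x-x_o(t)\big)+\sqrt{2\nu k_BT_e(t)}\,\xi(t),
\label{eq:langevin}
\end{equation}
with friction $\nu$ and unit white noise $\xi$. The trap has strength $k$, center $x_o$ and fixed shape $V$. The effective temperature $T_e$ is at least the bath temperature $T$. The excess comes from a spatially uniform random force, such as a noisy electric field~\cite{heating}, and $x_o(t)$ is deterministic. After a time $t_f$ the parameters are left at $k=k_f$, $T_e=T$, $x_o=0$. The target density is therefore $P_f\propto e^{-\beta V}$, with $\beta=k_f/k_BT$.

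For $V=x^2/2$, a Gaussian density stays Gaussian and its variance satisfies $\nu\,d\sigma^2/dt=2k_BT_e-2k\sigma^2$. TESE prescribes $\sigma(t)$ and a large constant $k$, and solves for $T_e(t)$~\cite{TESE}. We take instead
\[
V(x)=\frac{x^p}{p}+\sum_{j<p}V_jx^j,\qquad p\ge4\ \text{even},
\]
with arbitrary real $V_j$. The equation for the moment of order $j$ now involves the moment of order $j+p-2$, so the hierarchy does not close.

We keep the constant trap strength of Ref.~\cite{TESE}. Let $\epsilon=\beta^{1/p}$ and $t_0=\nu/(\epsilon^2k_BT)$. Given two functions $u,v$ of a reduced time $s\in[0,S]$, the protocol is
\begin{equation}
\begin{gathered}
k=\kappa k_f,\qquad T_e=\frac{\kappa T}{1+u(s)},\\
x_o=\frac1\epsilon\int_0^s v,\qquad t=\frac{t_0}{\kappa}\int_0^s(1+u).
\end{gathered}
\label{eq:protocol}
\end{equation}
The constant $\kappa$ is the clock factor of Refs.~\cite{Whitelam,Basak}. The density of $z=\epsilon(x-x_o)$ satisfies
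\begin{equation}
\partial_sP=\partial_z\big[\big((1+u)U'+v\big)P\big]+\partial_z^2P,
\label{eq:FP}
\end{equation}
where
\begin{equation}
U(z)=\beta V(z/\epsilon)=\frac{z^p}{p}+\sum_{j<p}V_j\epsilon^{p-j}z^j .
\label{eq:U}
\end{equation}
We shall prove the following.

{\bf Theorem.} {\it For each $V$ there is a set $\mathcal E\subset(0,\infty)$, with finitely many points in every bounded interval, that has the following property. Let $\beta\notin\mathcal E$ and $0<\omega_0\le1/2$. There is $S_0$ such that, for every $S\ge S_0$ and every initial probability distribution, some smooth $u,v$ with zero mean and $|u|+|v|\le\omega_0$ drive Eq.~\eqref{eq:FP} exactly to $P\propto e^{-U}$ at $s=S$. If $V$ and the initial distribution are even, one can take $v=0$. The set $\mathcal E$ is empty if $V=x^p/p$ or if $V$ is a convex quartic.}

Because $u$ and $v$ have zero mean, the trap returns to $x_o=0$ and the protocol lasts $t_0S/\kappa$. Any $t_f>0$ is obtained by setting $\kappa=t_0S/t_f$, with $S\ge S_0$ large enough that $\kappa\ge3/2$. Then $T_e\ge T$ throughout, so noise is only ever added. The protocol depends on the initial distribution but uses no feedback.

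We begin with the relaxation modes. Write
\[
N=p-1=2r+1,\qquad\theta=\frac{p}{2N}\le\frac23 .
\]
Let $\mu\propto e^{-U}$ be the normalized target, $\langle\cdot\rangle$ the average over $\mu$, and $\|\cdot\|$ the norm of $L^2(\mu)$. The letters $C,c$ denote positive constants that may change from line to line. The operator $A=-\partial_z^2+U'\partial_z$ is unitarily equivalent to $-\partial_z^2+Q$, where $Q=U'^2/4-U''/2$ has degree $2N$. It has simple eigenvalues $0=\lambda_0<\lambda_1<\cdots$ and real orthonormal eigenfunctions $\phi_n$.

We use two classical facts. The first is the Bohr-Sommerfeld rule for confining polynomials, $\int(\lambda_n-Q)_+^{1/2}dz=\pi(n+\frac12)+o(1)$~\cite{HR}. This integral grows like $\lambda^\theta$, and its derivative in $\lambda$ tends to zero. Hence at most $C\Lambda^\theta$ eigenvalues lie below $\Lambda\ge1$, and the gaps $\lambda_{n+1}-\lambda_n$ are bounded below. The second is ultracontractivity: for $p>2$, the kernel of $e^{-A}$ with respect to $\mu$ is bounded~\cite{DS}.

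Temperature and displacement couple to mode $n$ through
\[
b_n=\langle U\phi_n\rangle,\qquad d_n=\langle z\phi_n\rangle .
\]
We define $\mathcal E$ as the set of $\beta$ for which $b_n=d_n=0$ for some $n\ge1$. The central estimate is that, for $\beta\notin\mathcal E$,
\begin{equation}
|b_n|+|d_n|\ge c\,e^{-C\lambda_n^\theta}\qquad(n\ge1).
\label{eq:key}
\end{equation}
We first build the protocol from Eq.~\eqref{eq:key}. We then prove this estimate and the stated properties of $\mathcal E$.

The construction combines the moment method~\cite{FR}, the frequency iteration of Lebeau and Robbiano~\cite{LR}, and a quadratic iteration like that of Refs.~\cite{ACU1,ACU2}. Put $P=\mu(1+y)$, so that $\langle y\rangle=0$. Tested against a function $\chi$, Eq.~\eqref{eq:FP} reads
\begin{equation}
\frac{d}{ds}\langle y\chi\rangle=-\langle y'\chi'\rangle-\big\langle(1+y)(uU'+v)\chi'\big\rangle .
\label{eq:weak}
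\end{equation}
Integration by parts gives $\langle(U'^2-U'')y^2\rangle=2\langle U'yy'\rangle$. With $U''\le U'^2/4+C$ and $\lambda_1\|y\|^2\le\|y'\|^2$, this implies $\|y\|+\|U'y\|\le C\|y'\|$. If $\omega=\sup(|u|+|v|)$ is small, Eq.~\eqref{eq:weak} is therefore coercive and has a unique finite-energy solution, continuous in $L^2(\mu)$~\cite{LM}. Taking $\chi=y$ gives $d\|y\|^2/ds+\|y'\|^2\le C\omega^2$. On an interval of length at most one, with initial value $y_0$,
\begin{equation}
\sup\|y\|^2+\int\|y'\|^2ds\le C(\|y_0\|+\omega)^2 .
\label{eq:energy}
\end{equation}

Let $\bar y$ start from $y_0$ and solve the linearized equation, in which $1+y$ is replaced by $1$. It also obeys Eq.~\eqref{eq:energy}. Testing the difference of the two equations against $y-\bar y$ gives $d\|y-\bar y\|^2/ds\le C\omega^2\|y'\|^2$, so
\begin{equation}
\|y-\bar y\|\le C\omega(\|y_0\|+\omega).
\label{eq:quad}
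\end{equation}
The amplitudes $\bar y_n=\langle\bar y\phi_n\rangle$ satisfy
\begin{equation}
\frac{d\bar y_n}{ds}=-\lambda_n(\bar y_n+b_nu+d_nv).
\label{eq:modes}
\end{equation}

One stage of the protocol is defined by a large cutoff $\Lambda$. Let $\tau=\Lambda^{-1/10}$, and let $\lambda_0,\dots,\lambda_K$ be the eigenvalues not exceeding $\Lambda$. Fix a smooth probability density supported in $(0,1)$, compress it to width $\tau/(K+1)$, and let $\rho$ be the convolution of $K+1$ copies. For $1\le n\le K$, set
\[
f_n=\frac{1}{\int e^{\lambda_ns}\rho\,ds}\prod_{\substack{0\le m\le K\\ m\ne n}}\frac{-\partial_s-\lambda_m}{\lambda_n-\lambda_m}\;\rho .
\]
These functions are supported in $(0,\tau)$. Integration by parts gives $\int e^{\lambda_ms}f_n\,ds=\delta_{nm}$ for $0\le m\le K$, and in particular $f_n$ has zero mean. The driving is
\begin{equation}
\begin{pmatrix}u\\ v\end{pmatrix}
=\sum_{n=1}^K\frac{\langle y_0\phi_n\rangle\,f_n(s)}{\lambda_n(b_n^2+d_n^2)}
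\begin{pmatrix}b_n\\ d_n\end{pmatrix}.
\label{eq:driving}
\end{equation}
By Eq.~\eqref{eq:modes}, it makes $\bar y_n(\tau)=0$ for all $n\le K$.

To bound the driving, place each of the $K$ first-order factors on a different copy in the convolution, and any further derivatives on the last copy. Since $(K+1)/\tau\le\Lambda$ and the gaps are bounded below, $|f_n^{(l)}|\le C_l(C\Lambda)^{K+l+1}$. Equation~\eqref{eq:key} and $K\le C\Lambda^{2/3}$ then give, for large $\Lambda$,
\begin{equation}
\omega\le e^{\Lambda^{3/4}}\|y_0\| .
\label{eq:cost}
\end{equation}
The $l$th derivatives of $u,v$ obey the same bound multiplied by $C_l\Lambda^l$. We complete the stage by setting $u=v=0$ on $[\tau,2\tau]$, which damps the remaining modes of $\bar y$ by at least $e^{-\Lambda\tau}$. Equations~\eqref{eq:energy} and \eqref{eq:quad} yield
\[
\|y(2\tau)\|\le C\big(e^{-\Lambda^{9/10}}+\omega\big)(\|y_0\|+\omega).
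\]
If $\|y_0\|\le e^{-\Lambda^{4/5}}$ and $\Lambda$ is large, then $\omega$ is small and, because $2^{4/5}<2$,
\begin{equation}
\|y(2\tau)\|\le Ce^{2\Lambda^{3/4}-2\Lambda^{4/5}}\le e^{-(2\Lambda)^{4/5}} .
\label{eq:step}
\end{equation}
The output is thus an admissible input for a stage with cutoff $2\Lambda$.

The full protocol starts with $u=v=0$. Ultracontractivity gives $\|y(s)\|\le Ce^{-\lambda_1s}$ for $s\ge1$, uniformly over initial distributions. We fix a large $\Lambda_0$, wait long enough that this bound is below $e^{-\Lambda_0^{4/5}}$, and then run the stages with cutoffs $\Lambda_j=2^j\Lambda_0$. Their total duration $2\sum_j\Lambda_j^{-1/10}$ is finite, and $y$ vanishes at the final time by Eq.~\eqref{eq:step} and continuity. By Eq.~\eqref{eq:cost}, the signals stay below $\omega_0$ if $\Lambda_0$ is large, and they tend to zero at the end together with all their derivatives. A longer initial wait gives any larger $S$. If $U$ and $y_0$ are even, then $d_n\langle y_0\phi_n\rangle=0$ for all $n$, so $v=0$ and $y$ remains even.

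It remains to study the couplings. They are integrals of analytic functions against rapidly oscillating modes, and we must rule out excessive cancellation. Let $A\phi=\lambda\phi$ with $\lambda>0$, and define
\[
m_j=\langle z^j\phi\rangle,\qquad G(\eta)=\langle e^{i\eta z}\phi\rangle .
\]
The function $G$ is entire, and decays with all its derivatives on the real axis. Moreover $G^{(j)}(0)=i^jm_j$ and $m_0=0$. From $Az=U'$ and $Az^2=2zU'-2$ we obtain $\langle U'\phi\rangle=\lambda m_1$ and the couplings
\begin{equation}
d=m_1,\qquad b=\frac{\lambda m_2}{2p}+\Big\langle\Big(U-\frac{zU'}{p}\Big)\phi\Big\rangle .
\label{eq:bd}
\end{equation}
The function $w=\phi\mu$ solves $w''+(U'w)'+\lambda w=0$. Its Fourier transform therefore satisfies
\begin{equation}
iU'(-i\partial_\eta)\,G=qG,\qquad q=\frac\lambda\eta-\eta ,
\label{eq:G}
\end{equation}
an equation whose leading term is $(-1)^rG^{(N)}$. Since $G(0)=0$, we have $|G(\eta)/\eta|\le\sup_{[0,\eta]}|G'|$, and Gronwall's inequality applies from $\eta=0$. In particular, $m_1,\dots,m_{2r}$ cannot all vanish.

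This already settles convex quartics. After a translation, $U=z^4/4+az^2/2+a'z$ up to a constant, with $a\ge0$. If $d=0$, then $m_2\ne0$ and Eq.~\eqref{eq:bd} gives $b=(\lambda+2a)m_2/8\ne0$. Thus $\mathcal E$ is empty.

In general, put $h=|q|^{1/N}$ and $X_j=G^{(j)}/h^j$ for $0\le j<N$. Where $h\ge1$, Eq.~\eqref{eq:G} becomes
\begin{equation}
X'=h(J+E)X,\qquad |E|\le C\Big(\frac1h+\frac{|h'|}{h^2}\Big).
\label{eq:system}
\end{equation}
Here $|\cdot|$ is the Euclidean or operator norm, and $(JX)_j=X_{j+1}$ with the convention $X_N=(-1)^r\,{\rm sgn}(q)X_0$. The matrix $J$ is unitary. Its eigenvectors are $(e^{i\pi lj/N})_j$, with eigenvalues $e^{i\pi l/N}$, where $-N<l\le N$ and $(-1)^l=(-1)^r{\rm sgn}\,q$. For $L$ of this parity, let $\Pi_L$ be the orthogonal projection on the eigenvectors with $|l|\le L$. It is a real matrix, and it selects the fastest growing directions. We will show that $m_1=m_2=0$ forces $X$ into these directions, and that the resulting growth is impossible.

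The tool is a Budan-Fourier count, familiar from the oscillation theory of two-term equations~\cite{Elias}. Let $g\not\equiv0$ be a real solution of
\begin{equation}
g^{(N)}=(-1)^rq\,g
\label{eq:twoterm}
\end{equation}
on an interval $(0,\eta_1)$, for any analytic $q$ that is positive near $0$. Let $W(\eta)$ be the number of sign changes in the list $g,g',\dots,g^{(N)}$. It is defined away from isolated points, and $(-1)^W=(-1)^r{\rm sgn}\,q$. It has three properties.

(i) {\it As $\eta$ increases through a point, $W$ rises by at most the order of vanishing of $q$ there.} Let $o_j$ be the order of vanishing of $g^{(j)}$ at the point. If $o_j>0$, the pair $(g^{(j)},g^{(j+1)})$ loses a sign change, and $o_j-o_{j+1}=1$. If $o_j=0$, the pair gains at most $o_{j+1}$ sign changes. In both cases the gain is at most $o_{j+1}-o_j$. These bounds sum to $o_N-o_0$, the order of $q$.

(ii) {\it If $g$ is $C^{N-1}$ up to $0$, and at least one but at most $r-1$ of $g(0),\dots,g^{(N-1)}(0)$ are nonzero, then $W\le r-2$ near $0$.} Indeed $g$, and hence $g^{(N)}$, has a fixed sign near $0$. Descending in $j$, each $g^{(j)}$ that vanishes at $0$ has the sign of $g^{(j+1)}$. So $W\le r-1$, and parity gives $W\le r-2$.

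(iii) {\it If $W\le L$ and $L-W$ is even, the vector $X$ built from $g$ satisfies $|\Pi_LX|\ge c_0|X|$, where $c_0=N^{-1/2}\sin^N(\pi/2N)$.} Mark the sign changes by half-integers $j_1,\dots,j_W$ in $(0,N)$, and set $Y_j=\prod_{a=1}^W\sin[\pi(j-j_a)/N]$. The vector $Y$ lies in the range of $\Pi_L$, and $\sin^N(\pi/2N)\le|Y_j|\le1$. All products $X_jY_j$ have the same sign. Hence $\sqrt N|\Pi_LX|\ge|X\cdot Y|\ge\sin^N(\pi/2N)|X|$. The inequality extends by continuity to the isolated points where $W$ is undefined and $q\neq0$.

We can now treat the pure power $U=z^p/p$, for which Eq.~\eqref{eq:G} is exactly Eq.~\eqref{eq:twoterm}. Each mode is even or odd, so $G$ or $iG$ is real. Suppose that $b=d=0$, that is, $m_1=m_2=0$. By parity, at most $r-1$ of $m_0,\dots,m_{2r}$ are nonzero. Properties (i) and (ii) give $W\le r-2$ for $\eta<\sqrt\lambda$, and $W\le r-1$ for $\eta>\sqrt\lambda$. On the latter range, (iii) and Eq.~\eqref{eq:system} give
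\[
\frac{d}{d\eta}\ln|\Pi_{r-1}X|\ge h\Big(\cos\frac{\pi(r-1)}{N}-\frac{|E|}{c_0}\Big).
\]
The right side is positive for large $\eta$, because $E\to0$. This contradicts $X\to0$. Hence $\mathcal E$ is empty for every pure power.

We turn to the high modes of a general trap, with $\epsilon$ in a bounded interval $[0,\epsilon_0]$. Rescale $\phi$ so that $w=\psi e^{-U/2}$, with $-\psi''+Q\psi=\lambda\psi$ and $\psi(0)^2+\psi'(0)^2/\lambda=1$. Define
\[
\delta=\lambda^{-1/(2r)},\qquad M=\max_{1\le j\le2r}\delta^j|m_j| .
\]
We claim that, for large $\lambda$ and uniformly in $\epsilon$,
\begin{equation}
M\ge e^{-C\lambda^\theta},\qquad \delta|m_1|+\delta^2|m_2|\ge cM .
\label{eq:claim}
\end{equation}
It is enough to prove that every sequence of modes with $\lambda\to\infty$ has a subsequence satisfying such bounds. We may thus assume that $U$ converges to a polynomial $U_\infty$ of the form~\eqref{eq:U}. We examine $G$ near $\eta=\sqrt\lambda$, near $\eta=0$, and in between.

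Near $\sqrt\lambda$, the behavior of $G$ follows from that of $\psi$. Variation of constants and Gronwall's inequality give $\psi=\cos(\sqrt\lambda z+\alpha)+o(1)$ and $\psi'=O(\sqrt\lambda)$, uniformly for $|z|\le\ln\lambda$. We may assume that the phase $\alpha$ converges. Choose $z_0$ such that ${\rm sgn}(z)Q'\ge1$ for $|z|\ge z_0$. Integrating $[\psi'^2+(\lambda-Q)\psi^2]'=-Q'\psi^2$ over the two half-lines $|z|\ge z_0$ gives
\begin{equation}
\int\psi^2dz\le C\lambda .
\label{eq:norm}
\end{equation}
By the Cauchy-Schwarz inequality, the region $|z|>\ln\lambda$ therefore contributes $o(1)$ to each derivative of $G$. The Riemann-Lebesgue lemma then gives, for fixed $\zeta$ and $j$,
\begin{equation}
\begin{gathered}
G^{(j)}(\sqrt\lambda+\zeta)\to\tfrac12e^{-i\alpha}\Phi^{(j)}(\zeta),\\
\Phi(\zeta)=\int e^{i\zeta z-U_\infty(z)/2}dz .
\end{gathered}
\label{eq:turning}
\end{equation}
Also $q(\sqrt\lambda+\zeta)\to-2\zeta$. The function $\Phi\not\equiv0$ solves $iU_\infty'(-i\partial_\zeta)\Phi=-2\zeta\Phi$, so $\Phi,\dots,\Phi^{(N-1)}$ have no common zero. For each fixed $R>0$, the vector $X(\sqrt\lambda-R)$ thus has a nonzero limit.

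Near the origin, set $g_\lambda(\zeta)=G(\delta\zeta)/M$. Its derivatives of order $j<N$ at $0$ are $i^j\delta^jm_j/M$, and the largest has modulus one. Equation~\eqref{eq:G} becomes
\[
(-1)^rg_\lambda^{(N)}+\sum_{j<N}O(\delta)\,g_\lambda^{(j)}=\Big(\frac1\zeta-\delta^p\zeta\Big)g_\lambda .
\]
Gronwall's inequality bounds the derivatives up to order $N$ on bounded intervals. Along a subsequence, $g_\lambda$ therefore converges in $C^{N-1}$, on bounded subintervals of $[0,\infty)$, to a complex solution $g\not\equiv0$ of Eq.~\eqref{eq:twoterm} with $q=1/\zeta$. The vector $X(R\delta)/M$ converges to the corresponding vector of $g$ at $\zeta=R$.

In between lies the interval $I=[R\delta,\sqrt\lambda-R]$, on which $q\ge2R$. There, $|h'|/h^2=|q'|/(Nq^{1+1/N})$ is at most $C(\eta/\delta)^{-2r/N}$ for $\eta\le\sqrt\lambda/2$, and at most $C/R$ otherwise. Hence $|E|\le CR^{-1/N}$ on $I$, independently of $\lambda$. For a large fixed $R$, Eq.~\eqref{eq:system} gives
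\[
|X(\sqrt\lambda-R)|\le|X(R\delta)|\,e^{2\int_Ih}\le CMe^{C\lambda^\theta},
\]
where we used $h\le(\lambda/\eta)^{1/N}$. The left side has a positive limit, which proves the first bound in Eq.~\eqref{eq:claim}.

The second bound is trivial for $r=1$. For $r\ge2$, it follows once we exclude $g'(0)=g''(0)=0$. Assume these equalities. Since the $m_j$ are real, the initial data of ${\rm Re}\,g$ can be nonzero only at the orders $4,6,\dots,2r$, and those of ${\rm Im}\,g$ only at the orders $3,5,\dots,2r-1$. Each part either vanishes identically or satisfies the hypothesis of (ii). Write $\Pi=\Pi_{r-2}$. Applying (i)--(iii) to both parts and using that $\Pi$ is real, we find for large $\lambda$ that
\begin{equation}
|\Pi X|>\tfrac12c_0|X|
\label{eq:cone}
\end{equation}
at $\eta=R\delta$.

This inequality persists across $I$. The eigenvalues of $J$ have real part at least $\gamma_1$ on the range of $\Pi$, and at most $\gamma_0$ on its complement, where
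\[
\gamma_1=\cos\frac{\pi(r-2)}{N}>\gamma_0=\cos\frac{\pi r}{N}=\sin\frac{\pi}{2N}.
\]
Put $\Delta=(\gamma_1-\gamma_0)/4$ and $\gamma=\gamma_1-\Delta$, and choose $R$ so that $|E|\le c_0\Delta/2$ on $I$. As long as $|\Pi X|\ge c_0|X|/2$, Eq.~\eqref{eq:system} gives
\begin{equation}
\frac{d}{d\eta}\ln|\Pi X|\ge\gamma h .
\label{eq:growth}
\end{equation}
At a point where $|\Pi X|=c_0|X|/2$, the logarithmic derivative of $|(1-\Pi)X|$ is at most $(\gamma_0+\Delta)h<\gamma h$. The ratio $|\Pi X|/|X|$ is strictly increasing there, so it cannot reach $c_0/2$ from above. Equations~\eqref{eq:cone} and \eqref{eq:growth} therefore hold on all of $I$.

Integrate Eq.~\eqref{eq:growth} from $\sqrt\lambda+\zeta$ to $\sqrt\lambda-R$, and pass to the limit with Eq.~\eqref{eq:turning}. For $\zeta\le-R$ we obtain
\[
|\Phi(\zeta)|\le C\exp\Big(-\gamma\,2^{1/N}\frac Np|\zeta|^{p/N}\Big).
\]
Since $\Phi(-\zeta)=\overline{\Phi(\zeta)}$, this holds for all real $\zeta$. Such a decay is too fast, as in Morgan's uncertainty principle~\cite{Morgan}. Explicitly, Fourier inversion at complex $z$ gives, as $|{\rm Im}\,z|\to\infty$,
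\[
\big|e^{-U_\infty(z)/2}\big|\le\exp\Big[(1+o(1))\frac{|{\rm Im}\,z|^p}{2p\,\gamma^N}\Big].
\]
On the ray $\arg z=\pi/(2N)$, we have ${\rm Im}\,z=\gamma_0|z|$ and ${\rm Re}\,z^p=-\gamma_0|z|^p$. Comparing the two sides gives $\gamma_0\le\gamma_0^p/\gamma^N$, that is, $\gamma\le\gamma_0$. This contradiction proves Eq.~\eqref{eq:claim}.

We now return to the couplings. The polynomial $U-zU'/p$ has degree at most $N$. For $j<N$ we have $|m_j|\le M\delta^{-j}$, and $\langle U'\phi\rangle=\lambda m_1$ gives $|m_N|\le CM\delta^{-N}$. Since $\lambda\delta^p=\delta^2$, Eqs.~\eqref{eq:bd} and \eqref{eq:claim} imply, for large $\lambda$,
\[
\delta|d|+\delta^p|b|\ge\delta|m_1|+\frac{\delta^2|m_2|}{2p}-C\delta M\ge c\,e^{-C\lambda^\theta}.
\]
By Eq.~\eqref{eq:norm}, restoring $\|\phi\|=1$ divides $b$ and $d$ by at most $C\sqrt\lambda$. So Eq.~\eqref{eq:key} holds for all modes above some $\lambda_*$, for every $\epsilon\in[0,\epsilon_0]$. If $\beta\notin\mathcal E$, it extends to the finitely many remaining modes by decreasing $c$.

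Finally, we bound the size of $\mathcal E$. On $[0,\epsilon_0]$ we have $Q\ge z^{2N}/8-C$, so only finitely many indices $n$ ever have $\lambda_n\le\lambda_*$. The parameter $\epsilon$ enters $Q$ polynomially, through terms of degree less than $2N$ in $z$. The operators $-\partial_z^2+Q$ thus form an analytic family of type (B), and their simple eigenfunctions are real analytic in $\epsilon\in\mathbb R$~\cite{Kato}. Each $b_n^2+d_n^2$ is therefore real analytic in $\epsilon$. It is nonzero at $\epsilon=0$, where $U$ is the pure power, and so has finitely many zeros in $[0,\epsilon_0]$. This completes the proof of the theorem.

The result can be compared with plain clock rescaling~\cite{Whitelam,Basak}, which is the case $u=v=0$. There, mode $n$ is multiplied by $e^{-\lambda_n\kappa t_f/t_0}$, so the trap strength and the noise must diverge as the tolerated error tends to zero. Here a finite $\kappa$ gives zero error. For short protocols, the peak effective temperature is at most $2Tt_0S_0/t_f$. This scaling with $t_f$ is optimal for expansions in convex traps. Indeed, $x$ and $V'(x-x_o)$ then have nonnegative covariance, so any protocol with $k\ge0$ satisfies $\nu\,d\sigma^2/dt\le2k_BT_e$. Going from variance $\sigma_i^2$ to $\sigma_f^2$ thus requires $\max T_e\ge\nu(\sigma_f^2-\sigma_i^2)/(2k_Bt_f)$.

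Faster than quadratic growth of the trap is essential. In a harmonic trap, $x(t_f)$ is a nonzero multiple of $x(0)$ plus an independent Gaussian variable, so only Gaussian initial laws, possibly degenerate, can be equilibrated exactly. Now take a smooth trap with $V\sim|x|^a$ and $|V'|\le C(1+|x|)^{a-1}$, where $0<a<2$, and any bounded $k,T_e,x_o$. The drift is sublinear. For every $\varepsilon>0$, Eq.~\eqref{eq:langevin} therefore gives
\[
|x(t_f)-x(0)|\le\varepsilon|x(0)|+C_\varepsilon+2B,
\]
where $B$ is the maximal modulus of the integrated noise term. Since $B$ has Gaussian tails, $e^{cB^a}$ has a finite mean for every $c$. By H\"older's inequality, the supremum of the $c$ for which $e^{c|x|^a}$ has a finite mean is the same at $t=0$ and at $t=t_f$. For an equilibrium state, this supremum is $\beta$. No bounded protocol can thus connect equilibria with different values of $\beta$ in a finite time.

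In summary, exact equilibration by bath engineering extends from Gaussian states in a harmonic trap to arbitrary initial states in polynomial traps of any higher even degree, with no reshaping of the potential. The driving is given by Eqs.~\eqref{eq:protocol} and \eqref{eq:driving}. Its successive stages use increasing frequencies and rapidly decreasing amplitudes, and stopping before the stage with cutoff $\Lambda$ leaves an error of at most $e^{-\Lambda^{4/5}}$. We have not optimized $S_0$ or the energy cost. We also do not know whether the points of $\mathcal E$ are true obstructions, since nonlinear effects might reach a mode that decouples at first order. These questions remain open here, as do extensions to inertial particles and to higher dimensions.

\end{document}
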